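\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Area-minimizing graphical cones in every stable homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
The three cones of Lawson and Osserman are graphs whose boundary maps are multiples of the Hopf maps. They are area-minimizing by results of Harvey--Lawson and Xu--Yang--Zhang. We show that the same phenomenon occurs in every stable homotopy class of spheres. In particular, for each $j\ge1$ and all large $N$, every element of $\pi_{N+j}(S^N)$ is represented by the nowhere vanishing boundary map of an area-minimizing graphical cone with an isolated singularity.

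\tableofcontents

\section{Introduction}

A continuous map $u:\R^D\to\R^M$ will be called \emph{conical} if $u(tX)=tu(X)$ for $t\ge0$. When $u$ is also smooth away from the origin, it is Lipschitz, and we call its graph a \emph{regular graphical cone}. Such a cone is \emph{area-minimizing} if no integral current with the same boundary as its part in the unit ball has smaller mass. In that case $u$ is a Lipschitz solution of the minimal surface system with boundary map $\phi=u|_{S^{D-1}}$.

Minimal graphical cones model the singularities of Lipschitz minimal graphs. They are flat in codimension one, and also in dimension at most three \cite{FC80}. The first nonflat examples came from homotopy theory. Lawson and Osserman \cite{LO77} proved that, if a smooth map $\phi:S^{N+j}\to S^N$ with $j\ge1$ is not null-homotopic, then the Dirichlet problem with data $R\phi$ has no solution for large $R$. Since it is solvable for small $R$, they looked for a singular solution in between. For the Hopf maps
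\[
S^3\to S^2,\qquad S^7\to S^4,\qquad S^{15}\to S^8
\]
they found one, and it is a cone. Harvey and Lawson \cite{HL82} calibrated the first cone. Xu, Yang and Zhang \cite{XYZ18} showed, by Lawlor's curvature criterion \cite{La91}, that the other two also minimize area.

It is then natural to ask which other homotopy classes carry such cones. The construction of \cite{LO77} was extended in \cite{XYZ16} to uncountably many maps $S^n\to S^{m-1}$, and the quadratic ones give area-minimizing cones \cite{XYZ18}. However, as noted in \cite{XYZ16}, each of the new maps goes into a sphere of larger dimension and so is null-homotopic. One can take products of the known cones with each other or with lines, but their singularities are not isolated. To our knowledge, for $j\ge1$ the three Hopf classes were, up to orientations, the only nonzero classes known to come from a regular minimal graphical cone.

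Write $\pi_j^s$ for the $j$-th stable homotopy group of spheres, so that $\pi_{N+j}(S^N)=\pi^s_j$ for $N\ge j+2$. We prove

\medskip
\textbf{Main Theorem.} \emph{Let $j\ge0$ and $\alpha\in\pi_j^s$. For every sufficiently large $N$ there is a real analytic map
\[
\phi:S^{N+j}\longrightarrow\R^{N+1}\setminus\{0\}
\]
such that $\phi/|\phi|$ represents $\alpha$ and the graph of $X\mapsto|X|\,\phi(X/|X|)$ is an area-minimizing cone, singular exactly at the origin. For $j\ge1$ and $N\ge N_0(j)$, all elements of $\pi_{N+j}(S^N)$ are obtained by applying orthogonal transformations to a single cone.}
\medskip

For $j=0$ this gives every degree. The theorem answers the question in the stable range only. Also, $|\phi|$ is not required to be constant, as it is for the Lawson--Osserman maps of \cite{XYZ16}.

The key step is to suspend the cones of \cite{XYZ16} while keeping the singularity isolated. Let $n\ge3$ be odd and $k$ even. Let $\Phi:S^n\to S^{m-1}$ be the Hopf fibration over complex projective space followed by the standard minimal immersion of degree $k$ (see \S2.1).

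\begin{theo}\label{susp}
Suppose that $k(k+n-1)>n^2$. For every sufficiently large $d$ there is a nonlinear conical map
\begin{equation}\label{ansatz}
U:\R^{n+1}\times\R^{d+1}\to\R^m,\qquad U(x,y)=f(|x|,|y|)\,\Phi(x/|x|),
\end{equation}
whose graph is a regular area-minimizing cone.
\end{theo}

For $(n,k)=(3,4)$ these cones have codimension five and occur in every large dimension. The unsuspended cone of this type is not area-minimizing \cite{XYZ16}.

Three features of the maps $U$ lead to the Main Theorem. First, their curvature is $O(\sqrt d)$, while Lawlor's criterion tolerates a small multiple of $d$. Second, they depend so weakly on $y$ that the cone remains a graph after a large rotation mixing $y$ with the target. Third, such a rotation imposes linear relations between $x$ and $\Phi(x)$, and these relations can encode any polynomial map.

The ansatz \eqref{ansatz} is modelled on Smith's suspension of harmonic maps \cite{Sm75} and on Hsiang's equivariant minimal spheres \cite{Hs83}. Without the variable $y$, the resulting equation is the one studied in \cite{DY06,XYZ16}; a version for self-expanders appears in \cite{Le22}. A sphere factor of large dimension has been used to meet Lawlor's criterion by Zhang (see \cite[Theorem 2.9]{Zh26a} and \cite{Zh26b}), and Cui \cite{Cu26} applies the criterion to hypercones of Hsiang type. Trading nonlinearity for extra variables is in the spirit of Higman's trick in $K$-theory.

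In \S2 we collect the algebraic and topological lemmas. In \S3 we construct $U$ by a shooting argument, with estimates uniform in $d$. In \S4.1 we give the form of Lawlor's criterion that we need, and in \S4.2 we prove both theorems.

\section{Eigenmaps, conical maps and stable classes}

\subsection{Standard eigenmaps}
Let $n=2l+1\ge3$ and $k=2\kappa\ge2$. Denote by $\mathcal H$ the space of real-valued harmonic polynomials of bidegree $(\kappa,\kappa)$ on $\C^{l+1}=\R^{n+1}$, and put $m=\dim\mathcal H$. A suitably scaled $L^2$-orthonormal basis of $\mathcal H$ gives a polynomial map $\Phi:\R^{n+1}\to\R^m$ with $|\Phi|=1$ on $S^n$. It is constant on Hopf circles and induces the standard homothetic immersion of $\mathbf{CP}^l$ (see \cite[\S3]{XYZ18}). Thus on $S^n$ we have $\Delta\Phi=-\Lambda\Phi$, and $d\Phi$ is $\lambda$ times an isometry on horizontal vectors, where
\[
\Lambda=k(k+n-1)=(n-1)\lambda^2 .
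\]
We write $\hat\Phi(x)=|x|\,\Phi(x/|x|)$ for the conical extension.

\begin{lem}\label{restrict}
Suppose $\C^{l+1}=\C^{e}\times\C^{e}$, and let $V=\{(\xi,\xi)/\sqrt2:\xi\in\R^e\}$. Every real homogeneous polynomial of degree $k$ on $V$ is the restriction of an element of $\mathcal H$.
\end{lem}

\begin{proof}
A monomial of degree $k$ can be written as $\xi^{I+J}$ with $|I|=|J|=\kappa$. It is the restriction of $(\zeta,\zeta')\mapsto2^\kappa\operatorname{Re}\big(\zeta^I\,\overline{\zeta'}^{\,J}\big)$, which lies in $\mathcal H$.
\end{proof}

\subsection{Stable classes of conical maps}
A conical map $G:\R^A\to\R^B$ is \emph{proper} if it vanishes only at the origin. It then defines a map $S^{A-1}\to S^{B-1}$, and hence a \emph{stable class} in $\pi^s_{A-B}$. The map $G\times\mathrm{id}_{\R}$ defines the suspension, so it has the same stable class. Composing with a conical homeomorphism of the domain or a linear automorphism of the target changes the stable class at most by sign. A reflection of the domain does change the sign, so we ignore signs until the end of \S4.2.

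\begin{lem}\label{elim}
Let $G(x,w)$ and $S(x)$ be conical maps such that $x\mapsto G(x,S(x))$ is proper. Then $(x,w)\mapsto\big(G(x,w),\,w-S(x)\big)$ is proper and has the same stable class.
\end{lem}

\begin{proof}
For $0\le t\le1$, the maps
\[
\big(G(x,(1-t)w+tS(x)),\,w-S(x)\big)\quad\text{and}\quad\big(G(x,S(x)),\,w-tS(x)\big)
\]
are proper. Together they join the given map to $(G(x,S(x)),w)$.
\end{proof}

\begin{prop}\label{encode}
Let $\alpha\in\pi_j^s$, and put $p=2j+3$ and $n=4p+3$. For every sufficiently large even $k$ there is a linear map $\Theta:\R^{n+1}\times\R^m\to\R^{n+1-j}$ such that $x\mapsto\Theta(x,\hat\Phi(x))$ is proper and has stable class $\alpha$.
\end{prop}

\begin{proof}
By Freudenthal's theorem, $\alpha$ is represented by a map $S^{p-1}\to S^{p-j-1}$. Uniform approximation gives a polynomial map $P:\R^p\to\R^{p-j}$ which has no zero on $S^{p-1}$ and represents $\alpha$ there. Let $k\ge\max(2,\deg P)$ be even.

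Use Lemma \ref{restrict} with $e=p+1$. Write the points of $V$ as $(t,\xi)\in\R\times\R^p$ and those of $\R^{n+1}=V\oplus V^\perp$ as $x=(t,\xi,x^\perp)$. Both $t^kP(\xi/t)$ and $(t^2+|\xi|^2)^{k/2}$ are homogeneous polynomials of degree $k$. Hence there are linear maps $T:\R^m\to\R^{p-j}$ and $T_0:\R^m\to\R$ with
\[
T\Phi=t^kP(\xi/t),\qquad T_0\hat\Phi=\sqrt{t^2+|\xi|^2}\qquad\text{on }V.
\]
Define
\[
\Theta(x,v)=\big(Tv,\ \sqrt2\,t-T_0v,\ x^\perp\big).
\]

The map $\xi\mapsto T\hat\Phi(|\xi|,\xi,0)=2^{(1-k)/2}|\xi|\,P(\xi/|\xi|)$ is proper with stable class $\alpha$. By Lemma \ref{elim}, so is the map $(T\hat\Phi,\,t-|\xi|)$ on $V$. At every point of $V$, the functions $t-|\xi|$ and $\sqrt2\,t-T_0\hat\Phi$ have the same sign. A linear homotopy through proper maps therefore replaces the first by the second. Lemma \ref{elim}, with $w=x^\perp$ and $S=0$, completes the proof.
\end{proof}

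\subsection{Changing the base plane}

\begin{lem}\label{tilt}
Let $U:\R^D\to\R^M$ be conical and analytic away from $0$. Let $L:\R^D\to\R^M$ be linear, with $\|DU\circ L^{T}\|\le\frac12$ on $\R^D\setminus\{0\}$. Then an orthogonal transformation of $\R^{D+M}$ carries the graph of $U$ to the graph of a conical map $u:\R^D\to\R^M$ which is analytic away from $0$. If $U-L$ is proper, then $u$ is proper and has the same stable class.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph of $L$. The maps $(X,Y)\mapsto X+L^TY$ and $(X,Y)\mapsto Y-LX$ have kernels $\Gamma^\perp$ and $\Gamma$. Up to linear isomorphisms, they are the orthogonal projections onto $\Gamma$ and $\Gamma^\perp$.

Put $H(X)=X+L^TU(X)$. The equation $H(X)=Z$ is equivalent to
\[
X=Z-L^TY,\qquad Y=U(Z-L^TY).
\]
The second equation has a unique solution $Y$ by the contraction principle, and $Y$ is Lipschitz in $Z$. So $H$ is a conical homeomorphism. Since $\det(I+L^TDU)=\det(I+DU\,L^T)\neq0$, its inverse is analytic away from $0$. Hence the cone is a graph over $\Gamma$. Up to linear isomorphisms, its graph map is $(U-L)\circ H^{-1}$.
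\end{proof}

\section{On the construction of suspended Lawson--Osserman cones}

In this section $n$ and $k$ are fixed with $\Lambda>n^2$. The letter $C$ denotes positive constants depending only on $n$ and $k$.

\subsection{The profile equation}
Let $U$ be as in \eqref{ansatz}, and put $r=|x|$, $s=|y|$. Where $r,s>0$, the graph of $U$ has the metric
\[
\bar g+r^2g_V+(r^2+\lambda^2f^2)g_H+s^2g_{S^d},\qquad\bar g=dr^2+ds^2+df^2.
\]
Here $g_V$ and $g_H$ are the vertical and horizontal parts of the metric of $S^n$. Regard $W=r(r^2+\lambda^2f^2)^{(n-1)/2}s^d$ as a function of three variables $(r,s,f)$, and let $\Delta_W=W^{-1}\operatorname{div}_{\bar g}(W\nabla\,\cdot\,)$. The vertical and horizontal Laplacians of $S^n$ multiply $x/r$ by $-1$ and $-(n-1)$, and $\Phi$ by $0$ and $-\Lambda$. So the Laplacian of the position vector is
\[
\Big((\Delta_Wr-\partial_r\log W)\tfrac xr,\ (\Delta_Ws-\partial_s\log W)\tfrac ys,\ (\Delta_Wf-\partial_f\log W)\,\Phi(\tfrac xr)\Big).
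\]
It vanishes exactly when the surface $f=f(r,s)$ in $\R^3$ has mean curvature vector $(\nabla\log W)^\perp$, that is, when
\begin{equation}\label{pde}
\bar g^{\,ab}f_{ab}+\frac{f_r}{r}+(n-1)\frac{rf_r-\lambda^2f}{r^2+\lambda^2f^2}+d\,\frac{f_s}{s}=0 .
\end{equation}

We set
\[
\e=\frac1d,\qquad\rho=\frac{r}{\sqrt\e\,s},\qquad f=\sqrt\e\,s\,F(\rho),\qquad z=\frac F\rho,\qquad\Psi=\rho F'-F .
\]
Then
\begin{equation}\label{derivs}
f_r=F',\qquad f_s=-\sqrt\e\,\Psi,\qquad D^2f=\frac{F''}{\sqrt\e\,s}\,(1,-\sqrt\e\rho)\otimes(1,-\sqrt\e\rho),
\end{equation}
and \eqref{pde} becomes the case $\mu=1$ of
\begin{equation}\label{ode}
F''=E\Big\{\mu\Psi-q(z)\frac{F'}\rho+\frac{\Lambda F}{\rho^2+\lambda^2F^2}\Big\},
\end{equation}
where
\[
E=\frac{1+F'^2+\e\Psi^2}{1+\e(\rho^2+F^2)},\qquad q(z)=1+\frac{n-1}{1+\lambda^2z^2}\in(1,n].
\]
We allow any $\e\in[0,1]$. The value $\e=0$ gives the equation of an equivariant self-shrinker of mean curvature flow. The parameter $\mu$ only records scaling: if $F$ solves \eqref{ode}, then $F(b\rho)/b$ solves it with parameters $(b^2\mu,b^2\e)$. Unless stated otherwise, $\mu=1$.

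The ray $F=z\rho$ is a solution exactly when $z$ is a zero of
\[
h(z)=z\Big(\frac{\Lambda}{1+\lambda^2z^2}-q(z)\Big)=z\Big(\frac{\Lambda-n+1}{1+\lambda^2z^2}-1\Big).
\]
The only positive zero $z_*$ is given by $\lambda^2z_*^2=\Lambda-n$, and it corresponds to the cone of \cite{XYZ16}. We have $h>0$ on $(0,z_*)$ and $h<0$ on $(z_*,\infty)$. With $c_*=1+z_*^2=n(\Lambda-n+1)/\Lambda$, one finds
\begin{equation}\label{beta}
c_*\,q(z_*)=n,\qquad\beta:=-c_*\,h'(z_*)=2n\Big(1-\frac n\Lambda\Big)>2n-2 .
\end{equation}
The last inequality is the assumption $\Lambda>n^2$.

To start solutions at $\rho=0$, write $F=\rho^kw$. Since $k\ge2$, both $n-Eq(z)$ and $E/(1+\lambda^2z^2)-1$ are $\rho^2$ times smooth functions of $(\rho,w,\rho w',\e)$. Hence \eqref{ode} takes the form
\[
w''+\frac{n+2k}{\rho}\,w'=\mathcal R(\rho,w,\rho w',\mu,\e)
\]
with $\mathcal R$ smooth. Apply the contraction principle in $C^1[0,\rho_0]$ to
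\[
w(\rho)=a+\int_0^\rho t^{-n-2k}\int_0^t\tau^{n+2k}\,\mathcal R\,d\tau\,dt .
\]
It gives a unique solution with $w(0)=a$, and $w'/\rho$ and $w''$ are bounded. The number $\rho_0>0$ is uniform for $(a,\mu,\e)$ in compact sets, and $w$ depends smoothly on these parameters. We call this solution, together with its continuation, the \emph{orbit} $(a,\e)$.

\subsection{The shooting argument}
Let $a>0$. We use $\tau=\log F$ as independent variable and put
\[
\omega=\frac{F}{\rho F'}=\frac{d\log\rho}{d\log F}.
\]
As $\rho\to0$ we have $\omega\to1/k$, locally uniformly in $(a,\e)$. From $\omega_\tau=\omega(1-\omega)-\omega^3\rho^2F''/F$ and \eqref{ode} we obtain
\begin{equation}\label{sys}
\rho_\tau=\omega\rho,\qquad
\omega_\tau=\omega(1-\omega)-B\Big\{1-\omega-\frac{q(z)}{\rho^2}+\frac{\omega\Lambda}{\rho^2+\lambda^2F^2}\Big\},
\end{equation}
where
\[
B=\frac{F^2+\omega^2\rho^2+\e\rho^2F^2(1-\omega)^2}{1+\e(\rho^2+F^2)}>0 .
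\]
This system is smooth for $\rho>0$ and all real $\omega$. In the strip $0<\omega<1$ both $\rho$ and $z=F/\rho$ increase, so an orbit can be continued as long as it stays there. We say that an orbit has \emph{type $0$} or \emph{type $1$} if it first leaves the strip through $\omega=0$ or $\omega=1$, respectively. Otherwise it is defined for all $\tau$, and we call it \emph{trapped}.

\begin{lem}\label{open}
Each of the two types is an open condition on $(a,\e)$.
\end{lem}

\begin{proof}
It is enough to show that $\omega_\tau\ne0$ at the first exit. Suppose that $\omega=\omega_\tau=0$ there. Then $\rho_\tau=0$, $z_\tau=z$, and the braces in \eqref{sys} vanish. So $\omega_{\tau\tau}=Bzq'(z)/\rho^2<0$. This makes $\omega$ negative just before the exit, which is impossible.

At $\omega=1$ we have $\omega_\tau=-Bh(z)/(z\rho^2)$. If this vanishes, then $z=z_*$, and by uniqueness the orbit is the ray $F=z_*\rho$. That contradicts $\omega\to1/k$.
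\end{proof}

\begin{lem}\label{escape}
Suppose that an orbit stays in the strip up to $\tau_1$, and that $\rho^2(1-\omega)\ge2n$ at $\tau_1$. If $B\ge4$ for $\tau\ge\tau_1$ as long as the orbit remains in the strip, then it has type $0$.
\end{lem}

\begin{proof}
Put $\chi=1-\omega$. While $\rho^2\chi\ge2n$, the braces in \eqref{sys} are at least $\chi/2$, so $\chi_\tau\ge-\chi+2\chi=\chi$. Hence the inequality $\rho^2\chi\ge2n$ persists, and $\chi$ reaches $1$.
\end{proof}

\begin{lem}\label{small}
For small $a>0$, the orbit $(a,0)$ has type $0$.
\end{lem}

\begin{proof}
As $a\to0$, the function $w/a$ converges in $C^1$ on bounded intervals to $\rho^{-k}F_1$, where $F_1$ solves the linearized equation
\[
F_1''=\rho F_1'-F_1-\frac n\rho F_1'+\frac\Lambda{\rho^2}F_1 .
\]
Explicitly, $F_1=\sum_{i\ge0}c_i\rho^{k+2i}$ with $c_0=1$ and
\[
\big[(k+2i+2)(k+2i+1+n)-\Lambda\big]c_{i+1}=(k+2i-1)c_i .
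\]
All $c_i$ are positive, so $0<F_1/(\rho F_1')\le1/k\le1/2$. Thus for small $a$ we have $0<\omega<2/3$ until $\rho^2=6n$.

At a point with $\omega=2/3$ and $\rho^2\ge6n$, we would have $B\ge8$ and $\omega_\tau\le\frac29-\frac86<0$. So $\omega<2/3$ as long as the orbit is in the strip. If it is still there when $\rho^2\ge6n$ and $F\ge2$, then Lemma \ref{escape} applies, because $B\ge F^2$.
\end{proof}

\begin{lem}\label{large}
For large $a$, the orbit $(a,0)$ has type $1$.
\end{lem}

\begin{proof}
Suppose that $a_i\to\infty$ and that no orbit $(a_i,0)$ has type $1$. With $\sigma=\log\rho$ and $\psi=\Psi/\rho$, we have $\omega=z/(z+\psi)$, and \eqref{ode} reads
\begin{equation}\label{zpsi}
z_\sigma=\psi,\qquad\psi_\sigma=-\psi+\big(1+(z+\psi)^2\big)\big((\rho^2-q(z))\psi+h(z)\big).
\end{equation}

Step 1: \emph{A subsequence converges to the ray.}
Let $\sigma_0$ be the value at which $\rho^2=1/2$, and let $C_0=2\max_{z\ge0}h$. For $\sigma\le\sigma_0$ we have $\rho^2-q\le-1/2$. So, while $\psi>0$, we have $\psi_\sigma<0$ if $\psi\ge C_0$, and $(z+\psi)_\sigma\le0$ if $z\ge z_*$. It follows that $\psi\le C_0$ and $z\le z_*+C_0$. In particular $\omega$ does not reach $0$ in this range. Since the orbits are not of type $1$, we get $\psi_i>0$ on $(-\infty,\sigma_0]$.

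Put $b_i=a_i^{-1/(k-1)}\to0$. Then $F_i(b_i\rho)/b_i$ is the solution with $(a,\mu,\e)=(1,b_i^2,0)$. For a small fixed $\rho_0$, the value of $z_i$ at $\rho=b_i\rho_0$ therefore has a positive limit $c$. Recall that $z_i$ increases. Hence a subsequence of $(z_i,\psi_i)$ converges locally uniformly to a bounded solution of \eqref{zpsi} on $(-\infty,\sigma_0]$ with $\psi\ge0$ and $z\ge c$.

As $\sigma\to-\infty$, this $z$ decreases to some $z_-\ge c$. Also $\psi\to0$, because $\psi$ is integrable and Lipschitz. Then \eqref{zpsi} forces $h(z_-)=0$, so $z\ge z_-=z_*$. Consequently $\psi_\sigma\le-\psi$. Since $\psi$ is bounded as $\sigma\to-\infty$, we get $\psi\equiv0$ and $z\equiv z_*$.

Step 2: \emph{Linearization at the ray.}
By continuous dependence, $(z_i,\psi_i)\to(z_*,0)$ on every compact interval of $\R$. For large $i$, the function $\omega_i$ is close to $1$ on such an interval, so the orbit has not left through $\omega=0$. Thus $\psi_i>0$ there. Divide $(z_i-z_*,\psi_i)$ by its norm at $\sigma_0$ and pass to a subsequence. By \eqref{beta}, we obtain a nonzero solution on $\R$ of
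\[
\delta_{\sigma\sigma}=(c_*\rho^2-n-1)\,\delta_\sigma-\beta\delta,\qquad\delta_\sigma\ge0 .
\]
Differentiating this equation shows that $v=\rho^2\delta_\sigma\ge0$ satisfies
\[
v_{\sigma\sigma}=(c_*\rho^2-n+3)\,v_\sigma-(\beta-2n+2)\,v .
\]
With $\gamma=\rho^{n-3}e^{-c_*\rho^2/2}$, this says that $(\gamma v_\sigma)_\sigma=-(\beta-2n+2)\gamma v\le0$. So $v$ is a concave function of $\int d\sigma/\gamma$. This variable ranges over all of $\R$, since $n\ge3$. A nonnegative concave function on $\R$ is constant, and then $\beta>2n-2$ gives $v\equiv0$. Hence $\delta\equiv0$, a contradiction.
\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{profile}
For every sufficiently small $\e>0$, equation \eqref{ode} has a positive solution on $(0,\infty)$ such that
\begin{align}
&F\le C\rho^k,\qquad 0<F'\le C\rho^{k-1},\qquad|F''|\le C&&\text{for }\rho\le1,\label{near}\\
&C^{-1}\le z\le C,\qquad0<\Psi\le\frac C\rho,\qquad|F''|\le\frac{C}{\rho(1+\e\rho^2)}&&\text{for }\rho\ge1.\label{far}
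\end{align}
\end{prop}

\begin{proof}
By Lemmas \ref{open}, \ref{small} and \ref{large}, there are $0<a_-<a_+$ such that, for all small $\e$, the orbit $(a_-,\e)$ has type $0$ and $(a_+,\e)$ has type $1$. The types are open and disjoint, so some $a(\e)\in[a_-,a_+]$ gives a trapped orbit. By compactness, it suffices to prove the estimates uniformly for large $i$ along any sequence of trapped orbits $(a_i,\e_i)\to(a,0)$ with $a\in[a_-,a_+]$. The limit orbit is trapped by Lemma \ref{open}.

We claim that $\rho\to\infty$ on the limit orbit. Otherwise $\rho$ increases to a finite $\rho_\infty$. Then $\omega$ is integrable near $\tau=+\infty$, and $q(z)\to1$.

If $\rho_\infty\le1$, then $q/\rho^2>1$, and the braces in \eqref{sys} are negative for large $\tau$. So the positive function $\omega$ eventually increases, contradicting its integrability.

If $\rho_\infty>1$, then $1-q/\rho^2\ge2c$ for some $c>0$ and all large $\tau$. For large $\tau$, and wherever $0<\omega<c$, we then have $\omega_\tau\le c-cF^2\le-1$. By integrability, $\omega<c$ at arbitrarily large $\tau$. So $\omega$ reaches $0$, which is again a contradiction. The claim follows.

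Choose $\tau_1$ at which the limit orbit has $F\ge3$ and $\rho^2>4n$. On $\tau\le\tau_1$, the estimates for large $i$ follow from continuous dependence. For $\tau\ge\tau_1$, monotonicity of $z$ gives $z\ge c_1$ on the $i$-th orbit, with $c_1>0$ independent of $i$. Hence
\[
B\ge\frac{F^2}{1+\e_i(1+c_1^{-2})F^2}\ge4
\]
for large $i$. These orbits are trapped, so Lemma \ref{escape} yields
\[
1-\omega<\frac{2n}{\rho^2}<\frac12\qquad\text{for all }\tau\ge\tau_1 .
\]
Therefore $\rho\to\infty$, and
\[
0<\frac{d\log z}{d\log\rho}=\frac{1-\omega}{\omega}\le\frac{4n}{\rho^2}.
\]
This gives $z\le e^{1/2}z(\tau_1)$ and $\Psi=F(1-\omega)/\omega\le4nz/\rho$. Finally, $E\le C/(1+\e\rho^2)$, and the braces in \eqref{ode} are bounded by $C/\rho$. This proves the bound on $F''$.
\end{proof}

In the next statement, $\|\cdot\|$ is the operator norm and $|D^2U|$ is the Hilbert--Schmidt norm.

\begin{prop}\label{cone}
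For every sufficiently large $d$ there is a conical map $U$ of the form \eqref{ansatz}, analytic away from the origin, whose graph is minimal. For some $z_\infty\in[C^{-1},C]$ and all $X=(x,y)\ne0$, it satisfies

\emph{(1)}\quad $\|DU\|\le C$ and $\|D_yU\|\le C/\sqrt d$;

\emph{(2)}\quad $|U(x,y)-z_\infty\hat\Phi(x)|\le C|y|/\sqrt d$;

\emph{(3)}\quad $|D^2U|\le C\sqrt d/|X|$.
\end{prop}

\begin{proof}
Take the solution of Proposition \ref{profile} with $\e=1/d$, and first work where $r,s>0$. Since $F'=z+\Psi/\rho$, statement (1) follows from \eqref{derivs}. Since $z'=\Psi/\rho^2$, the function $z$ has a limit $z_\infty$ at infinity, and $|F-z_\infty\rho|\le C$ on $(0,\infty)$. This is (2).

For (3) we may assume that $|X|=1$, so $s=(1+\e\rho^2)^{-1/2}$ and $r=\sqrt\e\rho s$. The Hessian of $f(|x|,|y|)$ consists of the block $D^2f$, the eigenvalue $f_r/r$ repeated $n$ times, and the eigenvalue $f_s/s$ repeated $d$ times. Hence
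\[
|D^2U|\le C\Big(|D^2f|+\frac{|Df|}r+\frac f{r^2}\Big)+\sqrt d\,\frac{|f_s|}s .
\]
By \eqref{derivs}, \eqref{near} and \eqref{far},
\begin{gather*}
|D^2f|=\sqrt d\,|F''|(1+\e\rho^2)^{3/2}\le C\sqrt d,\qquad
\sqrt d\,\frac{|f_s|}{s}=\Psi\,(1+\e\rho^2)^{1/2}\le C,\\
|Df|+\frac fr\le C\min(1,\rho),\qquad\frac1r\le\frac{C\sqrt d}{\min(1,\rho)} .
\end{gather*}
This proves (3).

By \eqref{near} and (2), $U$ extends continuously to $\{x=0\}\cup\{y=0\}$. This set has codimension at least two, so (3) shows that $U$ is locally $C^{1,1}$ away from the origin. It solves the minimal surface system $g^{ab}U_{ab}=0$ almost everywhere, and the coefficients are locally Lipschitz. Thus $U$ is smooth away from the origin by \cite[Theorem 9.19]{GT83} and bootstrapping, and it is analytic there by \cite{Mo58}. The estimates extend by continuity.
\end{proof}

\section{On the area-minimizing property}

\subsection{Lawlor's curvature criterion}
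The following lemma is a non-sharp form of Lawlor's criterion \cite{La91}. We give his calibration argument with an explicit profile, so that no numerical table is needed.

\begin{lem}\label{lawlor}
Let $\Sigma$ be a closed oriented embedded minimal submanifold of a unit sphere, of dimension $D-1\ge3$. Suppose that, for all $P,Q\in\Sigma$ and every unit normal $\nu$ to $\Sigma$ in the sphere at $P$,
\[
|A^\nu|\le\frac D8,\qquad|\langle Q,\nu\rangle|\le\frac D9\,|Q-P|^2,
\]
where $|A^\nu|$ is the Hilbert--Schmidt norm of the shape operator. Then the cone over $\Sigma$ is area-minimizing.
\end{lem}

\begin{proof}
Put $t_0=4/D$. Consider the points $R(P+v)$, where $R>0$, $P\in\Sigma$, and $v$ is a normal vector at $P$ with $t=|v|\le t_0$.

This representation is unique. Indeed, let $P+v=c(Q+w)$ with $c>0$, and put $\delta=1-\langle P,Q\rangle=\frac12|P-Q|^2$. Then $|\langle v,Q\rangle|$ and $|\langle w,P\rangle|$ are at most $8\delta/9$. Taking inner products with $Q$ and with $P$ gives $c\le1-\delta/9$ and $c^{-1}\le1-\delta/9$. Hence $P=Q$, and then $c=1$ and $v=w$. Since $|A^v|\le1/2$, the operator $I-A^v$ is invertible. So $(R,P,v)$ are smooth coordinates on a conical tube.

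Let $\pi$ be the projection of the tube to $\Sigma$, and put $g(t)=1-t^2/t_0^2$. Define
\[
\theta=\frac1D\,R^D g(t)\,\pi^*\mathrm{vol}_\Sigma
\]
in the tube, and $\theta=0$ elsewhere. The coefficients of $\theta$ are homogeneous of degree one and Lipschitz. In the tube, $d\theta$ is a simple form. The fiber $\pi^{-1}(P)$ lies in the linear space orthogonal to $T_P\Sigma$, with Euclidean coordinates $(R,Rv)$. Also $|\pi^*\mathrm{vol}_\Sigma|=R^{1-D}/\det(I-A^v)$. Therefore
\[
|d\theta|^2=\frac{(g-tg'/D)^2+(g'/D)^2}{\det(I-A^v)^2}.
\]
Write $\sigma=t^2/t_0^2\in[0,1]$. The numerator equals
\[
\Big(1-\sigma+\frac{2\sigma}D\Big)^2+\frac\sigma4\le\Big(1-\frac\sigma2\Big)^2+\frac\sigma4\le1-\frac\sigma2 .
\]
The operator $A^v$ is trace-free with $|A^v|^2\le\sigma/4$, and $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$. So the denominator is at least $e^{-\sigma/2}\ge1-\sigma/2$. Thus $d\theta$ has comass at most one almost everywhere.

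Let $\theta_i$ be mollifications of $\theta$, and let $T$ be a compactly supported integral current with $\partial T=\Sigma$. Then
\[
\mathbf M(T)\ge T(d\theta_i)=\int_\Sigma\theta_i\ \longrightarrow\ \int_\Sigma\theta=\frac{\mathrm{vol}(\Sigma)}D .
\]
The right side is the mass of the truncated cone.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{susp}]
Let $U$ be given by Proposition \ref{cone}. It is even and nonzero, hence nonlinear. Its graph has dimension $D=n+d+2$. Let $P=(X,U(X))$ and $Q=(X',U(X'))$ be points of the link, and let $\nu$ be a unit normal at $P$. By (1), $|X|\ge C^{-1}$.

The second fundamental form of a graph has norm at most $|D^2U|$. So (3) gives $|A^\nu|\le C\sqrt d$. If $|X'-X|\le|X|/2$, then Taylor's formula and (3) give
\[
|\langle Q,\nu\rangle|\le|U(X')-U(X)-DU(X)(X'-X)|\le C\sqrt d\,|Q-P|^2 .
\]
Otherwise $|\langle Q,\nu\rangle|\le1\le C|Q-P|^2$. Since $C\sqrt d\le D/9$ for large $d$, Lemma \ref{lawlor} applies.
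\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $n$, $k$ and $\Theta$ as in Proposition \ref{encode}, with $k$ so large that $\Lambda>n^2$. Constants may now depend on $\Theta$, but not on $d$. By Lemma \ref{elim}, the map
\[
G(x,y')=\big(\hat\Phi(x)-y',\ \Theta(x,y')\big),\qquad(x,y')\in\R^{n+1}\times\R^m,
\]
is proper with stable class $\alpha$. In particular $|G(x,y')|\ge c\,|(x,y')|$ for some $c\in(0,1]$.

Given a large $N$, define $d$ by $D=n+d+2=N+j+1$. Let $U$ be the map of Proposition \ref{cone}. Split $y=(y',y'')\in\R^m\times\R^{d+1-m}$, and regard $U$ as a map into the first factor of
\[
\R^{N+1}=\R^m\times\R^{n+1-j}\times\R^{d+1-m}.
\]
Its graph is area-minimizing by the preceding proof. It remains so in the larger space, because orthogonal projection does not increase mass. For $\eta>0$, let
\[
L(x,y',y'')=\big(z_\infty y',\ \eta\,\Theta(x,y'),\ \eta\,y''\big).
\]
We verify the two conditions in Lemma \ref{tilt}.

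First, by Proposition \ref{cone}(1),
\[
\|DU\circ L^T\|\le z_\infty\|D_yU\|+C\eta\le\frac C{\sqrt d}+C\eta .
\]
This is at most $1/2$ when $\eta$ is small and $d$ is large.

Second, multiply the three components of $U-L$ by $1/z_\infty$, $-1/\eta$ and $-1/\eta$. The result is
\[
\big(G(x,y'),\,y''\big)+\big(U/z_\infty-\hat\Phi(x),\,0,\,0\big).
\]
The first term has norm at least $c|X|$. By Proposition \ref{cone}(2), the second has norm at most $C|X|/\sqrt d$. For large $d$, a linear homotopy through proper maps removes the second term. So $U-L$ is proper with stable class $\alpha$.

Lemma \ref{tilt} now gives a proper conical map $u:\R^{N+j+1}\to\R^{N+1}$, analytic away from $0$, whose graph is congruent to that of $U$. This graph is area-minimizing, and it is singular exactly at the origin because it is a nonflat regular cone. After a reflection of the domain if necessary, $\phi=u|_{S^{N+j}}$ represents $\alpha$ with the correct sign.

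For $j\ge1$, the group $\pi_j^s$ is finite \cite{Se51}, and $n$ depends only on $j$. So one value of $k$, and for each large $N$ one map $U$, serves for all $\alpha$. Only $L$ changes with $\alpha$. This proves the last assertion.
\end{proof}

\emph{Remarks.} (a) The theorem shows that the homotopy class of the boundary map is not a congruence invariant of a minimal graphical cone. It depends on the plane over which the Dirichlet problem is posed. Our cones lie in a subspace of dimension $D+m$, with $m$ independent of $N$.

(b) The inequality $\Lambda>n^2$ fails for $k=2$. So Theorem \ref{susp} does not apply to the Hopf map $S^3\to S^2$ itself. The proof gives no explicit value of $N_0(j)$.

(c) We do not know whether every unstable class occurs without suspension, or whether $|\phi|$ can be made constant. The existence of a nonflat minimal graphical cone of codimension two, raised in \cite{XYZ16}, is not addressed by our method.

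\end{document}
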